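\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{result}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\torus}{\mathbb{T}^d}
\newcommand{\el}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ring}{\mathcal{R}}
\newcommand{\de}{\partial}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[Whiskers by Doubling the Order]{Whiskers of the Quasiperiodically Forced Pendulum by Doubling the Order}
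\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{70K43; Secondary 37J40, 37D10, 70H08}

\begin{abstract}
We consider a pendulum weakly coupled to several rotators and give a short, self-contained proof of Stenlund's theorems on its hyperbolic Diophantine tori and their whiskers. The torus, the Lyapunov exponent and the unstable manifold are given by a single Lindstedt series. An exact identity bounds the orders $n$ to $2n-1$ of this series in terms of the lower ones, and convergence follows, uniformly as the exponent tends to zero. No KAM theorem is quoted.
\end{abstract}

\maketitle

\section{Main Concepts and Results}

\subsection{Background and history}
The quasiperiodic motions of a perturbed integrable system are easy to write down as formal power series in the coupling, the Lindstedt series. Their convergence is another matter, because the coefficients contain ever longer products of small denominators. Kolmogorov \cite{Kol} went around the question with a Newton iteration, and Moser \cite{Mos67} deduced convergence from such an iteration. Direct proofs came later. Eliasson \cite{Eli96} and Gallavotti \cite{Gal} expanded the coefficients in trees and found cancellations among them, and Bricmont, Gaw\c{e}dzki and Kupiainen \cite{BGK} explained the cancellations within a renormalization scheme.

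Hyperbolic tori and their stable and unstable manifolds, the whiskers of Arnold \cite{Arn}, have been studied in both ways: by iteration in \cite{Gra,Eli94,FLS,FHM}, and by trees in \cite{Gal,Gen}. For a pendulum coupled to rotators, Stenlund \cite{Ste} constructed the whiskers under a smallness condition that is uniform in the Lyapunov exponent. He takes the torus from \cite{BGK}, finds the exponent and the unstable direction by a second renormalization argument, and obtains the rest of the whisker by a contraction. A tree expansion then continues each order of the solution to an unbounded domain.

We prove his two main theorems from scratch, with the help of three borrowed ideas. The first is the factorization of a linearized Lagrangian equation, as used by Moser \cite{Mos88}, Salamon and Zehnder \cite{SZ}, and Levi and Moser \cite{LM}. The second is to regard a torus and its whisker as one Lagrangian object; see Eliasson \cite{Eli94} and Sauzin \cite{Sau}, and the algorithms of Huguet, de la Llave and Sire \cite{HLS}, which compute the two together. The third is to double the order of a power series at each step, as in Brjuno's work on normal forms \cite{Brj}. The closest precedent here is the paper of Bustamante and de la Llave \cite{BL}. They run a Newton method on Lindstedt series and shrink the disk of the coupling at each step. In their dissipative problem the disks shrink to a point, and the outcome is a Gevrey bound.

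What we have not found in the literature is the use of the factorization as an \emph{a priori} estimate on the exact formal solution, and this is where the simplification lies. In a Newton scheme, even a short one such as \cite{Fej}, one corrects approximate solutions and has to estimate the new error. In \cite{SZ,FLS,FHM} the geometric identities, too, hold only up to errors that must be controlled. Below there is no sequence of approximate solutions to construct, and all such errors vanish identically to the order considered. The exponent needs no separate treatment, and the two whiskers share their torus by parity. Alazard and Shao \cite{AS} also avoid the Newton iteration, for maximal tori of finite regularity, by means of paradifferential calculus. We need only Cauchy estimates, geometric series, and Gronwall's inequality.

\subsection{The model}
Let $x=(\phi,\psi)\in\mathbb{S}^1\times\torus$, all angles having period $2\pi$, and let
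\[
\mathcal{H}=\tfrac12 I^2+g^2\cos\phi+\tfrac12A^2-\lambda f(\phi,\psi),\qquad g>0 .
\]
With $\epsilon:=\lambda g^{-2}$ and $V:=-\cos\phi+\epsilon f$, the equations of motion are $\ddot x=g^2\nabla V(x)$ and $(I,A)=\dot x$. We fix $\omega\in\R^d$ such that, for some $a,\nu>0$,
\begin{equation}\label{dio}
\abs{\omega\cdot q}\ge a\abs{q}^{-\nu}\qquad(0\ne q\in\Z^d),
\end{equation}
where $\abs q=\sum_i\abs{q_i}$. The curves $x(t)=(0,\theta+\omega t)+X(ze^{\gamma t},\theta+\omega t)$ are orbits if $X(z,\theta)$ solves
\begin{equation}\label{eq}
\el^2X=g^2F(X),\qquad \el:=\omega\cdot\de_\theta+\gamma z\de_z ,
\end{equation}
where $F(X):=\nabla V((0,\theta)+X)$. For $\epsilon=0$ the separatrix provides the solution
\[
\gamma=g,\qquad X^0(z):=(\Phi^0(z),0),\qquad \Phi^0(z):=4\arctan z .
\]
If $X$ is a solution, then so is
\begin{equation}\label{shift}
X(\alpha z,\theta+\beta)+(0,\beta)
\end{equation}
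for constant $\alpha$ and $\beta$. When $f$ is even, $\nabla V$ is odd. As the substitution $(z,\theta)\mapsto(z^{-1},-\theta)$ changes the sign of $\el$, another solution is then
\begin{equation}\label{reverse}
(2\pi,0)-X(z^{-1},-\theta).
\end{equation}

By the unstable (stable) manifold of an invariant torus we mean the set of points whose orbits approach the torus exponentially fast as $t\to-\infty$ ($t\to+\infty$).

\subsection{Main theorems}
The following are Theorems 1 and 2 of \cite{Ste}.

\begin{result}[The torus and its whiskers]\label{thm1}
Let $f$ be real-analytic and even, $f(-x)=f(x)$. Assume \eqref{dio} and fix $g_0>0$. There are $\epsilon_0,C>0$ and a complex neighbourhood $\mathcal U$ of $[-1,1]\times\torus$ such that the following hold for every $0<g<g_0$.
\begin{enumerate}
\item Equation \eqref{eq} has a solution $(\gamma,X^u)$, analytic in $\abs\epsilon<\epsilon_0$ and $(z,\theta)\in\mathcal U$, with
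\[
\abs{\gamma-g}\le Cg\abs\epsilon,\qquad X^u(1,0)=(\pi,0),\qquad \abs{X^u-X^0}\le C\abs\epsilon .
\]
\item The map $X^s(z,\theta):=(2\pi,0)-X^u(z^{-1},-\theta)$ is a solution with the same $\gamma$. It is analytic in $(z^{-1},-\theta)\in\mathcal U$, and $\abs{X^s-X^0}\le C\abs\epsilon$.
\item For real $\epsilon$, the maps
\[
W^{s,u}:=\bigl((0,\theta)+X^{s,u},\,(0,\omega)+\el X^{s,u}\bigr)
\]
are real-analytic embeddings of the sets where $z^{-1}\in[-1,1]$ and $z\in[-1,1]$, respectively, and $\theta\in\torus$. The maps $W^s(\infty,\cdot)$ and $W^u(0,\cdot)$ parametrize the same invariant torus $\T_\lambda$. The orbits through the images of $W^s$ and $W^u$ make up its stable and unstable manifolds.
\end{enumerate}
\end{result}

\begin{remark}\label{rem:branch}
In (2) we use the branch $2\pi-4\arctan z^{-1}$ of $\Phi^0$, which represents the same angle and is analytic at $z=\infty$.
\end{remark}

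\begin{result}[Continuation of each order]\label{thm2}
Write $X^u=\sum_\ell\epsilon^\ell X^{u,\ell}$. There is $\vartheta>0$ such that every $X^{u,\ell}$ extends analytically to
\[
\bigl\{z:\ \abs z\le\vartheta\ \text{ or }\ \abs{\arg(\pm z)}\le\vartheta\bigr\}\times\{\abs{\im\theta}\le\vartheta\}.
\]
If $f$ is a trigonometric polynomial of degree $N$ in $\psi$, then $X^{u,\ell}$ is one of degree at most $\ell N$ in $\theta$.
\end{result}

Throughout, $\abs{\im\theta}=\max_i\abs{\im\theta_i}$. The letter $K$ denotes constants that may change from line to line and depend only on $f,d,a,\nu$ and $g_0$.

\subsection{Strategy}
Section~\ref{sec:formal} solves \eqref{eq} by a formal series in $\epsilon$ and $z$. Modulo $\epsilon^{2n}$, the part of this series of order at least $n$ in $\epsilon$ satisfies the linearized equation. That equation factorizes into two first order equations with constant coefficients.

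In Section~\ref{sec:conv} we conclude that, if the orders below $n$ are small on some disk in $\epsilon$, then the orders $n$ to $2n-1$ are bounded there by a power of $n$. Since the latter are divisible by $\epsilon^n$, we can make them small too, by shrinking the disk by a factor $\exp(-O(n^{-1}\log 2n))$. The product of these factors over $n=1,2,4,\dots$ is positive, and so the series converges.

Section~\ref{sec:cont} transports the resulting local solution with the flow, and Section~\ref{sec:proofs} reads off both theorems.

\section{The Lindstedt Series}\label{sec:formal}

We first scale $g$ out of the problem. With $\varpi:=\omega/g$ and $\mu:=\gamma/g$, equation \eqref{eq} becomes
\begin{equation}\label{scaled}
L^2X=F(X),\qquad L:=\D+\mu z\de_z,\qquad \D:=\varpi\cdot\de_\theta .
\end{equation}
All that we shall use about $\varpi$ is that it is real and that
\begin{equation}\label{dio2}
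\abs{\varpi\cdot q}\ge (a/g_0)\abs q^{-\nu}\qquad(q\neq0).
\end{equation}
In particular, no upper bound on $\varpi$ is used. This is why the estimates are uniform in $g$.

\subsection{The formal solution}
Let $\ring$ be the ring of formal series
\[
u=\sum_{\ell,k\ge0}\epsilon^\ell z^ku_{\ell k}(\theta),\qquad u_{\ell k}\in C^\infty(\torus;\C).
\]
We call $\ell$ the \emph{order} of a term. The \emph{mode} $(k,q)$ of $u$ is the coefficient of $z^ke^{iq\cdot\theta}$, an element of $\C[[\epsilon]]$. If $X\in\ring^{d+1}$ vanishes at $\epsilon=z=0$, then $F(X)\in\ring^{d+1}$ is defined by Taylor expansion of $\nabla V$ at $(0,\theta)$.

Let $e_0=(1,0,\dots,0)$ be the direction of the pendulum and $P=\diag(1,0,\dots,0)$. For $\mu\in1+\epsilon\,\C[[\epsilon]]$ and $j\in\{0,\pm1\}$, put
\[
L_j:=L+j\mu P .
\]
This operator multiplies the mode $(k,q)$ of the first component of a vector by $i\varpi\cdot q+(k+j)\mu$, and that of the other components by $i\varpi\cdot q+k\mu$. Each multiplier is either zero or invertible in $\C[[\epsilon]]$. Let $\Pi_j$ be the projection onto the modes with multiplier zero. It retains the mode $(-j,0)$ of the first component (nothing if $j=1$) and the mode $(0,0)$ of the others. It does not depend on $\mu$, and $\Pi_jL_j=L_j\Pi_j=0$.

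It is convenient to start from $\varphi(z):=\Phi^0(z/4)=z+O(z^3)$.

\begin{proposition}\label{prop:formal}
Equation \eqref{scaled} has a formal solution $X\in\ring^{d+1}$, $\mu\in\C[[\epsilon]]$ with real coefficients such that
\[
X\rvert_{\epsilon=0}=(\varphi,0),\qquad \mu\rvert_{\epsilon=0}=1,\qquad \Pi_{-1}X=ze_0 .
\]
The series $X(0,\theta)$ is odd in $\theta$. If $f$ has trigonometric degree $N$ in $\psi$, then $X_{\ell k}$ has degree at most $\ell N$.
\end{proposition}

\begin{proof}
Order zero is the pendulum equation $(z\de_z)^2\varphi=\sin\varphi$. For $\ell\ge1$ the coefficient of $\epsilon^\ell z^k$ in \eqref{scaled} reads
\[
\bigl((\D+k)^2-P\bigr)X_{\ell k}+2\delta_{k1}\mu_\ell\,e_0=G_{\ell k}.
\]
Here $G_{\ell k}$ involves only the $X_{\ell'k'}$ that precede $X_{\ell k}$ lexicographically, the $\mu_{\ell'}$ with $\ell'<\ell$ and, if $k\ge2$, also $\mu_\ell$. The operator on the left has the symbol $(i\varpi\cdot q+k)^2-P$. It is singular only for $q=0$ and $k\in\{0,1\}$, and elsewhere its inverse grows at most polynomially in $q$. We solve by induction.

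For $k=0$ we must check that the last $d$ components have zero average. Now $G_{\ell0}$ is the coefficient of $\epsilon^\ell$ in $F(\sum_{\ell'<\ell}\epsilon^{\ell'}X_{\ell'0})$, which is odd in $\theta$ because $\nabla V$ and the earlier $X_{\ell'0}$ are odd. So it has zero average, and there is an odd solution $X_{\ell0}$. For $k=1$ we let $2\mu_\ell$ be the average of the first component of $G_{\ell1}$, and give the first component of $X_{\ell1}$ zero average. For $k\ge2$ there is no obstruction.

Each step preserves reality. Finally, $G_{\ell k}$ is a sum of products of earlier coefficients and their derivatives. Their orders add up either to $\ell$, or to $\ell-1$ with one further factor that is a derivative of $f$ at $(0,\theta)$. The bound on the degree follows by induction.
\end{proof}

\subsection{Factorizing the linearized equation}
From now on $(X,\mu)$ is this formal solution. Put
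\[
x:=(0,\theta)+X,\qquad J:=\frac{\de x}{\de(z,\theta)},\qquad V'':=(\nabla^2V)(x).
\]
The whisker has the dimension of the configuration space, so $J$ is a square matrix. It equals $\one$ at $\epsilon=z=0$ and is therefore invertible over $\ring$.

\begin{lemma}\label{lem:factor}
The form $Lx\cdot dx$ is closed. Moreover, for all $u\in\ring^{d+1}$ and $m\in\C[[\epsilon]]$,
\begin{equation}\label{factor}
J^\top\bigl[(L^2-V'')u+2m\,z\de_zLX\bigr]=L_1\bigl(J^\top J\,[L_{-1}(J^{-1}u)+mze_0]\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The derivations $\de_0:=z\de_z$ and $\de_i:=\de_{\theta_i}$ commute with $L$. The matrix with columns $\de_0x,\dots,\de_dx$ is $M:=JZ$, where $Z:=\diag(z,1,\dots,1)$. Differentiating \eqref{scaled} gives $L^2M=V''M$. As $V''$ is symmetric, the matrix
\[
B:=M^\top LM-(LM)^\top M
\]
satisfies $LB=0$, so only its mode $(0,0)$ can be nonzero. But
\[
B_{ij}=\de_j(\de_ix\cdot Lx)-\de_i(\de_jx\cdot Lx)
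\]
has no such mode. Hence $B=0$. This says that $Lx\cdot dx$ is closed, and also that $L(M^\top M)=2M^\top LM$.

Allowing negative powers of $z$, write $u=Mw$ and $h:=Lw+me_0$. Since $z\de_zLX=(LM)e_0$ and $Lh=L^2w$,
\[
(L^2-V'')u+2m\,z\de_zLX=2(LM)h+MLh .
\]
Multiplied by $M^\top=ZJ^\top$, the right-hand side becomes $L(M^\top Mh)=L(ZJ^\top JZh)$. As operators, $LZ=ZL_1$ and $ZL=L_{-1}Z$. The second relation gives $Zh=L_{-1}(J^{-1}u)+mze_0$, and the first then gives \eqref{factor} after cancelling $Z$.
\end{proof}

\section{Convergence---Doubling the Order}\label{sec:conv}

\subsection{Norms}
For $u\in\ring$ and $r,s>0$, let
\[
\norm u_{r,s}:=\sum_{\ell,k,q}\abs{\hat u_{\ell k}(q)}\,r^\ell s^ke^{s\abs q}\in[0,\infty].
\]
For vectors and matrices we add the norms of the entries. These norms are submultiplicative and increase with $r$ and $s$. For $0<\delta<s$ they obey the Cauchy estimates
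\[
\norm{\de_zu}_{r,s-\delta},\ \norm{\de_{\theta_i}u}_{r,s-\delta}\le\delta^{-1}\norm u_{r,s}.
\]

Choose $0<\eta\le1$ such that $\sum_{p\in\Z^{d+1}}\abs{\hat f(p)}e^{2\eta\abs p}<\infty$. Since $e^{ip\cdot((0,\theta)+Y)}$ has norm at most $e^{\abs p(s+\norm Y_{r,s})}$, the Fourier series of $\nabla V$ shows that
\begin{equation}\label{comp}
\norm{F(Y)}_{r,s}\le K\qquad\text{if }\ r\le1\ \text{ and }\ s+\norm Y_{r,s}\le\eta .
\end{equation}
Put $c:=\eta/5$, and fix $\sigma>0$ so small that
\begin{equation}\label{start}
\norm{\varphi}_{1,2\sigma}+\norm{\varphi'-1}_{1,2\sigma}\le c/2 .
\end{equation}
In particular $2\sigma\le c/2$.

\subsection{The radius of convergence}

\begin{theorem}\label{thm:conv}
There is $0<r_*\le1$, independent of $g\in(0,g_0)$, such that
\[
\norm X_{r_*,\sigma}+\norm{J-\one}_{r_*,\sigma}+\norm{\mu-1}_{r_*,\sigma}\le c,\qquad \norm{LX}_{r_*,\sigma/2}\le K .
\]
\end{theorem}

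We need two lemmata, which are proved in Subsection~\ref{subsec:lemmata}. The first is the only place where small denominators are estimated. When we \emph{work modulo} $\epsilon^n$, norms count only the orders below $n$. They remain submultiplicative.

\begin{lemma}[Division]\label{lem:div}
Work modulo $\epsilon^n$, where $1\le n\le\infty$, and let $0<\delta<s\le1$. Let $\bar L_j$ be the operator $L_j$ formed with some $\bar\mu\in1+\epsilon\,\C[[\epsilon]]$, and let $B$ be a matrix over $\ring$ that equals $\one$ at $\epsilon=z=0$. Assume that $\norm{\bar\mu-1}_{r,s}\le\frac12$ and $\norm{B-\one}_{r,s}\le\frac12$. Then
\[
\Pi_jw=0\quad\Longrightarrow\quad\norm w_{r,s-\delta}\le K\delta^{-\nu}\norm{\bar L_j(Bw)}_{r,s}.
\]
\end{lemma}

Denote by $u_{<n}$ the part of $u$ of order below $n$. Put $s_n:=\sigma(1+1/n)$ and
\[
S_n(r):=\norm{X_{<n}}_{r,s_n}+\norm{J_{<n}-\one}_{r,s_n}+\norm{\mu_{<n}-1}_{r,s_n}.
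\]

\begin{lemma}[Doubling]\label{lem:double}
There is $K_0\ge1$, independent of $n$ and $g$, with the following property. If $r\le1$ and $S_n(r)\le c$, then
\[
S_{2n}(tr)\le S_n(r)+K_0\,n^{3\nu+2}\,t^n\qquad(0<t\le1).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
For $n=1,2,4,\dots$ define
\[
r_1:=1,\qquad r_{2n}:=\bigl(4K_0\,n^{3\nu+3}/c\bigr)^{-1/n}\,r_n .
\]
By \eqref{start}, $S_1(r_1)\le c/2$. As long as $S_n(r_n)\le c$, Lemma~\ref{lem:double} gives $S_{2n}(r_{2n})\le S_n(r_n)+c/(4n)$. The increments add up to $c/2$, so $S_n(r_n)\le c$ throughout. The radii decrease to a limit $r_*$, which is positive because
\[
\log\frac1{r_*}=\sum_{i=0}^\infty2^{-i}\log\bigl(4K_0\,2^{(3\nu+3)i}/c\bigr)<\infty .
\]
Letting $n\to\infty$ proves the first bound. The second follows from $L(LX)=F(X)$, \eqref{comp}, and Lemma~\ref{lem:div} with $n=\infty$, $j=0$, $B=\one$ and $w=LX$.
\end{proof}

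\subsection{Proofs of Lemmata~\ref{lem:div} and \ref{lem:double}}\label{subsec:lemmata}
The radius $r$ is fixed here, and we omit it from the norms.

\begin{proof}[Proof of Lemma~\ref{lem:div}]
Put $b:=(1-\Pi_j)(Bw)$. Its modes are those of $\bar L_j(Bw)$ divided by nonzero multipliers of the form $i\varpi\cdot q+k\bar\mu$, with $k\in\Z$. If $k\ne0$, the multiplier equals
\[
(i\varpi\cdot q+k)\Bigl(1+\frac{k}{i\varpi\cdot q+k}\,(\bar\mu-1)\Bigr).
\]
Since $\abs{i\varpi\cdot q+k}\ge\abs k\ge1$, its inverse has norm at most $2$. If $k=0$, the inverse is at most $K\abs q^\nu\le K\delta^{-\nu}e^{\delta\abs q}$ by \eqref{dio2}. Hence
\[
\norm b_{s-\delta}\le K\delta^{-\nu}\norm{\bar L_j(Bw)}_s .
\]
As $\Pi_jw=0$, we have $w=b+Ew$ with $E:=-(1-\Pi_j)(B-\one)$. The operator $E$ raises the total degree in $(\epsilon,z)$, so $w=\sum_{i\ge0}E^ib$, the sum being finite in each degree. It also reduces the norm by at least one half. Thus $\norm w_{s-\delta}\le2\norm b_{s-\delta}$.
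\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:double}]
Let $s:=s_n$ and $\delta:=\sigma/(10n)$, so that $s-5\delta=s_{2n}$. Write $\bar X,\bar J,\bar\mu$ for $X_{<n},J_{<n},\mu_{<n}$, and form $\bar L$ and $\bar L_j$ with $\bar\mu$. The series
\[
u:=X-\bar X,\qquad m:=\mu-\bar\mu,\qquad R:=F(\bar X)-\bar L^2\bar X
\]
are all divisible by $\epsilon^n$.

\smallskip
\noindent\textbf{(i) The size of $R$.}
By \eqref{comp}, $\norm{F(\bar X)}_s\le K$. Modulo $\epsilon^n$ we have $\bar L(LX)=F(\bar X)$, and $\Pi_0LX=0$. So Lemma~\ref{lem:div} gives $\norm{(LX)_{<n}}_{s-\delta}\le K\delta^{-\nu}$. Moreover $\norm{z\de_z\bar X}_s=\norm{z\bar Je_0}_s\le1$. Since $\D\bar X=(LX-\mu z\de_zX)_{<n}$, it follows that $\norm{\D\bar X}_{s-\delta}\le K\delta^{-\nu}$. Now
\[
R=F(\bar X)-\bar\mu\,z\de_z\bigl(2\D\bar X+\bar\mu\,z\de_z\bar X\bigr)-\D^2\bar X .
\]
The last term contains only orders below $n$, and $R$ contains none of these. So $R$ is the part of order at least $n$ of the other two terms, and a Cauchy estimate yields
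\begin{equation}\label{R}
\norm R_{s-2\delta}\le K\delta^{-\nu-1}.
\end{equation}

\smallskip
\noindent\textbf{(ii) The equation for $u$ and $m$.}
From here on we work modulo $\epsilon^{2n}$, so that terms quadratic in $(u,m)$ vanish. Substituting $\bar X=X-u$ and $\bar L=L-mz\de_z$ into the definition of $R$ and using \eqref{scaled}, we get
\[
R=(L^2-V'')u+2m\,z\de_zLX .
\]
Apply \eqref{factor}. As $u$, $m$ and $R$ are divisible by $\epsilon^n$, we may replace $J$ and $\mu$ by $\bar J$ and $\bar\mu$ in the result. This gives
\begin{equation}\label{two}
\bar L_1(\bar J^\top\bar Jv)=\bar J^\top R,\qquad v:=\bar L_{-1}(\bar J^{-1}u)+mze_0 .
\end{equation}

\smallskip
\noindent\textbf{(iii) Two divisions.}
Since $\norm{\bar J-\one}_s\le\frac15$, both $\bar J^\top\bar J$ and $\bar J^{-1}$ are admissible as $B$ in Lemma~\ref{lem:div}. The last $d$ components of $v$ lie in the range of $\bar L$, so $\Pi_1v=0$. By \eqref{R}, \eqref{two} and the lemma,
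\[
\norm v_{s-3\delta}\le K\delta^{-2\nu-1}.
\]
The two terms defining $v$ are $(1-\Pi_{-1})v$ and $\Pi_{-1}v$, so each of them obeys this bound. The second term gives $\norm m\le\sigma^{-1}K\delta^{-2\nu-1}$. The normalization in Proposition~\ref{prop:formal} says that $\Pi_{-1}u=0$, so the lemma applies to the first term. Together with one more Cauchy estimate, it gives
\[
\norm u_{s-4\delta}\le K\delta^{-3\nu-1},\qquad\norm{J-\bar J}_{s-5\delta}\le K\delta^{-3\nu-2}.
\]

Thus the orders $n$ to $2n-1$ contribute at most $K_0n^{3\nu+2}$ to $S_{2n}(r)$, and hence at most $K_0n^{3\nu+2}t^n$ to $S_{2n}(tr)$. The lower orders contribute at most $S_n(r)$.
\end{proof}

\section{Analytic Continuation along the Flow}\label{sec:cont}

By Theorem~\ref{thm:conv}, the formal solution converges to an analytic solution of \eqref{scaled} for $\abs\epsilon<r_*$, $\abs z<\sigma$ and $\abs{\im\theta}<\sigma$. We return to the original scale of $z$ by setting
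\[
\widetilde X(z,\theta):=X(4z,\theta),\qquad\tau:=\sigma/8 .
\]
This is again a solution, and it equals $X^0$ at $\epsilon=0$. The Schwarz lemma in $\epsilon$ gives
\begin{equation}\label{local}
\abs{\mu-1}+\abs{\widetilde X-X^0}+\abs{L\widetilde X-z\de_zX^0}\le K\abs\epsilon
\end{equation}
for $\abs z<\tau$ and $\abs{\im\theta}<\tau$. Also $\re\mu\ge\frac45$. Define
\[
\U_\tau:=\{z\in\C:\ \abs{\im z}<\tau\max(1,\abs z)\}.
\]
This open set is star-shaped about the origin. On it $\Phi^0$ is analytic, and
\begin{equation}\label{strip}
\abs{\im\Phi^0(z)}=2\artanh\frac{2\abs{\im z}}{1+\abs z^2}\le2\artanh2\tau\le\frac\eta2 .
\end{equation}

\begin{proposition}\label{prop:cont}
For every $\rho\ge2$ there are $\epsilon_\rho,K_\rho>0$, independent of $g$, such that $\widetilde X$ extends to an analytic solution of \eqref{scaled} on
\[
\abs\epsilon<\epsilon_\rho,\qquad z\in\U_\tau,\quad\abs z<\rho,\qquad\abs{\im\theta}<\tau .
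\]
There it satisfies $\abs{\widetilde X-X^0}\le K_\rho\abs\epsilon$, and it is real for real arguments.
\end{proposition}

\begin{proof}
Fix $T>0$ with $\rho e^{-T/2}<\tau/2$. For $(z,\theta)$ as above and real $t\in[-T,0]$, consider the initial value problem
\[
\ddot\xi=\nabla V\bigl((0,\theta+\varpi t)+\xi\bigr),\qquad(\xi,\dot\xi)(-T)=(\widetilde X,L\widetilde X)(ze^{-\mu T},\theta-\varpi T).
\]
For $\epsilon=0$ its solution is $X^0(ze^t)$. By \eqref{strip}, the argument of $\nabla V$ then stays in the strip $\abs{\im x}\le\eta/2$. On the wider strip $\abs{\im x}\le\eta$, the map $\nabla V$ has Lipschitz constant at most $K$ and is within $K\abs\epsilon$ of its value at $\epsilon=0$. By \eqref{local}, the initial data are within $O(\abs\epsilon)$ of their values at $\epsilon=0$. None of these bounds involves $g$, because $\varpi t$ is real. By Gronwall's inequality, for $\abs\epsilon$ below some $\epsilon_\rho$ the solution exists on $[-T,0]$ and
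\[
\abs{\xi(t)-X^0(ze^t)}\le K_\rho\abs\epsilon .
\]

The value $\xi(0)$ is analytic in $(\epsilon,z,\theta)$, periodic in $\theta$, and real for real arguments. For $\abs z<\tau$ the function $\widetilde X(ze^{\mu t},\theta+\varpi t)$ solves the same initial value problem, so $\xi(0)=\widetilde X(z,\theta)$. Thus $\xi(0)$ is the desired extension, and it satisfies \eqref{scaled} by the identity theorem.
\end{proof}

\section{Proofs of Theorems~\ref{thm1} and \ref{thm2}}\label{sec:proofs}

\subsection{Fixing the origin}\label{subsec:origin}
Consider
\[
\mathfrak X(\alpha,\beta):=\widetilde X(\alpha,\beta)+(0,\beta)-(\pi,0).
\]
By Proposition~\ref{prop:cont} and a Cauchy estimate, on a fixed complex neighbourhood of $(1,0)$ this map is $K\abs\epsilon$-close in $C^1$ to $(\Phi^0(\alpha)-\pi,\beta)$. The latter vanishes at $(1,0)$, with derivative $\Lambda=\diag(2,1,\dots,1)$. Hence $\mathrm{id}-\Lambda^{-1}\mathfrak X$ contracts a fixed small ball around $(1,0)$ into itself, once $\abs\epsilon$ is below a threshold independent of $g$. Its fixed point $(\alpha,\beta)$ is analytic in $\epsilon$, real for real $\epsilon$, and within $K\abs\epsilon$ of $(1,0)$. We set
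\begin{equation}\label{Xu}
X^u(z,\theta):=\widetilde X(\alpha z,\theta+\beta)+(0,\beta),\qquad\gamma:=g\mu .
\end{equation}
By \eqref{shift} this solves \eqref{eq}, and $X^u(1,0)=(\pi,0)$.

If $\abs{\alpha-1}\le\tau/4$, then $\alpha\,\U_{\tau/2}\subset\U_\tau$. So for every $\rho\ge2$, Proposition~\ref{prop:cont} shows that $X^u$ is analytic, and within $O(\abs\epsilon)$ of $X^0$, on
\begin{equation}\label{domain}
z\in\U_{\tau/2},\quad\abs z<\rho/2,\qquad\abs{\im\theta}<\tau/2,
\end{equation}
for $\epsilon$ in a disk. The disk and the implied constant depend on $\rho$ but not on $g$. Taking $\rho=4$ and recalling \eqref{local}, we obtain part (1) of Theorem~\ref{thm1}. Part (2) follows from \eqref{reverse} and Remark~\ref{rem:branch}.

\subsection{Identifying the whiskers}
We prove part (3). Let $\epsilon$ be real, and let $x(z,\theta)$ and $J$ be as in Section~\ref{sec:formal}. By Theorem~\ref{thm:conv}, $x$ is a diffeomorphism of $(-\sigma,\sigma)\times\torus$ onto an open set. Up to the change of parameters $(z,\theta)\mapsto(4\alpha z,\theta+\beta)$, the map $W^u$ equals $(x,gLx)$. So it is an embedding near $z=0$, and $\T_\lambda:=W^u(0,\torus)$ is an invariant torus. The flow for a time $t\le0$ takes $W^u(z,\theta)$ to $W^u(ze^{\gamma t},\theta+\omega t)$. Therefore $W^u$ is an embedding on all of $[-1,1]\times\torus$, and the orbits through its image approach $\T_\lambda$ exponentially as $t\to-\infty$.

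To see that no other orbit does so, rescale time by $g$. The Hamiltonian becomes $\frac12\abs p^2-V$, with $p=(I,A)/g$. Near $\T_\lambda$ use coordinates $(z,\theta,w)$ in which the position is $x(z,\theta)$ and $p=Lx+J^{-\top}w$. They are symplectic, because
\[
p\cdot dx=Lx\cdot dx+w\cdot(dz,d\theta)
\]
and $Lx\cdot dx$ is closed by Lemma~\ref{lem:factor}. Since $J^{-1}Lx=(\mu z,\varpi)$, the Hamiltonian takes the form
\[
h(z,\theta)+w\cdot(\mu z,\varpi)+\tfrac12\abs{J^{-\top}w}^2 .
\]
Here $h$ is constant, as $\{w=0\}$ is invariant. Thus $\dot w=-\mu Pw+O(\abs w^2)$, and $\frac{d}{dt}\abs w\le K\abs w^2$ in the Euclidean norm. If an orbit approaches $\T_\lambda$ exponentially as $t\to-\infty$, then for all sufficiently negative $t_0$,
\[
\abs{w(t_0)}\le\abs{w(t)}\exp\Bigl(K\int_t^{t_0}\abs w\Bigr)\longrightarrow0\qquad(t\to-\infty).
\]
So $w(t_0)=0$, and the orbit meets the image of $W^u$.

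Finally, the involution $\mathcal S$ that replaces the position $x$ by $(2\pi,0)-x$ and keeps the momenta reverses the flow. By the definition of $X^s$, we have $W^s(z,\theta)=\mathcal SW^u(z^{-1},-\theta)$. By Proposition~\ref{prop:formal}, $x(0,\theta)$ is odd and hence $Lx(0,\theta)$ is even, so $\mathcal S\T_\lambda=\T_\lambda$. The claims about $W^s$ therefore follow from those about $W^u$. This proves Theorem~\ref{thm1}.\qed

\subsection{Proof of Theorem~\ref{thm2}}
For each $\rho$, the map $X^u$ is analytic on the set \eqref{domain} for $\epsilon$ in some disk. Its Taylor coefficients $X^{u,\ell}$ are then analytic on that set, however small the disk may be. As $\rho$ is arbitrary, they extend to $\U_{\tau/2}\times\{\abs{\im\theta}<\tau/2\}$. This contains the region in the theorem, with $\vartheta=\tau/4$.

Suppose that $f$ has degree $N$ in $\psi$. By \eqref{Xu}, $X^{u,\ell}$ is a constant plus a linear combination of derivatives, with respect to $z\de_z$ and $\de_\theta$, of the orders $\ell'\le\ell$ of $\widetilde X$. By Proposition~\ref{prop:formal}, its Fourier coefficients with $\abs q>\ell N$ vanish near $z=0$. They are analytic in $z$, so they vanish everywhere.\qed

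\end{document}
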